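\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CMV}{\ensuremath{\mathsf{CMV}}}
\newcommand{\CMVp}{\ensuremath{\mathsf{CMV}^{+}}}
\newcommand{\enc}[1]{\llbracket #1\rrbracket}
\newcommand{\ms}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\ann}[1]{\langle #1\rangle}
\newcommand{\rep}[1]{\lceil #1\rceil}
\newcommand{\fn}{\mathrm{fn}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\step}{\longmapsto}
\newcommand{\steps}{\Longmapsto}
\newcommand{\kw}[1]{\mathsf{#1}}

\title{On the Symmetry-Breaking Power of Mixed Choice Sessions}
\author{Claude}
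\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mixed sessions (\CMVp) extend binary sessions (\CMV) by choices that contain both inputs and outputs. Peters and Yoshida separated \CMVp{} from the $\pi$-calculus by showing that it cannot elect a leader in a cyclically symmetric network of odd size. We determine exactly when it can. On a given connected hypergraph of channels with a given symmetry group, election is possible if and only if there is no non-trivial \emph{oriented covering}. If only the group is given, election is possible if and only if every element of odd prime order fixes a node, and then a well-typed solution exists. In particular, the cyclically symmetric case is solvable exactly for powers of two. We prove matching characterisations for \CMV. They show that, as a tool for breaking symmetry, mixed sessions lie strictly between separate choice and the mixed choice of the $\pi$-calculus. We also show that the absence of a good encoding from the $\pi$-calculus into \CMVp{} follows from two of the seven criteria originally assumed.
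\end{abstract}

\section{Introduction}

Since the work of Palamidessi \cite{Pal03}, leader election in symmetric networks has been the standard test for \emph{mixed choice}, a choice that offers inputs and outputs at once. The $\pi$-calculus passes this test. Its fragment with \emph{separate choice} fails it, because there a scheduler can copy every step around the network and so restore the symmetry forever.

Casal, Mordido, and Vasconcelos \cite{CMV22} added a form of mixed choice to a calculus \CMV{} of binary sessions. In the resulting calculus \CMVp, a choice may mix inputs and outputs, but all of them use one endpoint of one channel. Peters and Yoshida \cite{PY22,PY24} proved that there is no good encoding from the $\pi$-calculus into \CMVp. Their election argument covers networks with an \emph{odd} number of nodes and an automorphism with a \emph{single orbit}. They also proved the soundness of a type-directed encoding from \CMVp{} into \CMV, and concluded that mixed sessions provide only separate choice.

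This leaves open what happens for even sizes, for other symmetry groups, and for a prescribed arrangement of channels. We answer all three questions. The table gives necessary and sufficient conditions for the existence of a symmetric electoral system. A \emph{derangement} is a group element that fixes no node.

\begin{center}\small
\begin{tabular}{l|l|l|l}
 & given connected topology & given group & rotations of $k$ nodes\\
 & (Theorem~\ref{thm:topology}) & (Theorem~\ref{thm:group}) & (Corollary~\ref{cor:cyclic})\\ \hline
$\pi$ & (not treated here) & always & always\\
\CMVp & no oriented covering of degree $>1$ & no derangement of odd prime order & $k$ a power of two\\
\CMV & no covering of degree $>1$ & no derangement of prime order & $k=1$
\end{tabular}
\end{center}

The gap between the last two rows has a simple source. If a symmetry exchanges the two endpoints of a channel, then one mixed choice on each endpoint breaks it, since one side sends and the other receives. Our results show that this is all that mixed sessions add. In particular, creating and passing channels does not help.

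In \S~\ref{sec:lower} we show that coverings prevent election. In \S~\ref{sec:upper} we give a protocol that elects a leader in every other case, even if endpoints are shared by several nodes. In \S~\ref{sec:groups} we derive the classification of groups. In \S~\ref{sec:enc} we strengthen the separation of \CMVp{} from the $\pi$-calculus, and we separate \CMV{} from \CMVp.

\section{Technical Preliminaries: Mixed Sessions, Networks, and Encodability Criteria}

\subsection{Process and Session Calculi}

We use the $\pi$-calculus with mixed guarded choice, as in \cite{Pal03,PY22}. Our examples need only the rule $\overline a.P+M\mid a.Q+M'\step P\mid Q$. The untyped terms of \CMVp{} \cite{CMV22,PY22tr} are
\[
P ::= q\,x\sum_{i\in I}M_i \;\Big|\; P\mid P \;\Big|\; (\nu xy)P \;\Big|\; \kw{if}\ v\ \kw{then}\ P\ \kw{else}\ P \;\Big|\; \nil
\qquad\quad M ::= \ell!v.P \;\Big|\; \ell?z.P
\]
where $q\in\{\kw{lin},\kw{un}\}$ and a value $v$ is a name or one of the constants $\kw{true}$, $\kw{false}$, $()$. The name $x$ is the \emph{subject} of the choice. Labels $\ell$ are not names and are never affected by substitution. We omit $\kw{lin}$, unit payloads, and trailing $\nil$. A conditional on $\kw{true}$ or $\kw{false}$ reduces to the corresponding branch, and
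\[
(\nu xy)\big(q\,x(\ell!v.P+M)\mid q'\,y(\ell?z.Q+M')\mid R\big)\step(\nu xy)\big(P\mid Q\{v/z\}\mid U\mid R\big),
\]
where $U$ consists of those of the two choices that are qualified by $\kw{un}$. Reduction is closed under parallel composition, restriction, and the usual structural congruence $\equiv$, which includes $(\nu xy)P\equiv(\nu yx)P$. We write $\steps$ for its reflexive and transitive closure.

A \emph{thread} is a choice or a conditional. Every term is congruent to a term $(\nu Y)R$, where $R$ is a parallel composition of threads and $Y$ is a set of endpoints paired into channels. We write $x^\perp$ for the partner of $x\in Y$. A step reduces one conditional, or two choices with subjects $x,x^\perp\in Y$. The term has the \emph{barb} $x$ if $x\notin Y$ is the subject of one of its threads. Two facts follow directly.
\begin{itemize}
\item[(F1)] A barb is never lost by a step.
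\item[(F2)] Substituting names for free names neither enables nor disables a step.
\end{itemize}

A term is \emph{separate} if none of its choices contains both an input and an output. The outputs, inputs, selections, and branchings of \CMV{} are special cases of such choices \cite{CMV22}, so we regard \CMV{} as a fragment of \CMVp. Our negative results for \CMV{} hold for all separate terms. Our positive results for \CMV{} use only selection and branching. As in \cite{PY22}, the calculi are untyped unless stated otherwise.

\subsection{Symmetric Networks}

The \emph{nodes} are $N=\{1,\dots,k\}$. They also serve as names, called \emph{ids}, which are never bound. A term \emph{announces} $i$ if it has a barb on $i$. We write $\ann i$ for $i(\ell!)$ in \CMVp{} and for $\overline i$ in the $\pi$-calculus. An execution is \emph{maximal} if it is infinite or ends in a stuck term. Its \emph{outcome} is the set of ids announced along it.

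\begin{definition}[Electoral System]
A \emph{network} is a term $(\nu X)(P_1\mid\dots\mid P_k)$. A term is \emph{electoral} if the outcome of each of its maximal executions has exactly one element.
\end{definition}

As in \cite{Pal03}, infinite executions count. Otherwise a protocol could guess a leader and restart after every tie.

Write $P\simeq Q$ if $(\nu Y)(P\mid R)$ and $(\nu Y)(Q\mid R)$ have the same set of outcomes for all $Y$ and $R$. This equivalence contains every congruence that preserves outcomes.

\begin{definition}[Symmetric System]
Let a finite group $G$ act on names such that $N$ and $X$ are invariant and $g(x^\perp)=(gx)^\perp$ for $x\in X$. Write $gP$ for the renaming of $P$ by $g$. The network is \emph{$G$-symmetric} if $P_{gi}\simeq gP_i$ for all $g\in G$ and $i\in N$. It is \emph{strictly} $G$-symmetric if this holds with $\equiv$. In the $\pi$-calculus the condition on $\perp$ is dropped.
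\end{definition}

The action on $N$ need not be transitive or faithful. Our negative results assume only symmetry, and all networks that we construct as solutions are strictly symmetric.

In \cite{PY22} the components are compared by barbed bisimilarity instead of $\simeq$. That relation is too coarse for this purpose, because it ignores how a component behaves in context. For example, let $k=3$ and $P_i=x_i(\ell!)\mid x_{i+1}^\perp(\ell_i?.\ann i)$, with indices modulo $3$, $\ell_1=\ell$, and $\ell_2=\ell_3\neq\ell$. In isolation these terms are stuck and have symmetric barbs, yet the network always elects node~$1$.

\begin{definition}[Topology]
A \emph{$G$-topology} assigns to each node $i$ the set $X_i$ of endpoints that it \emph{holds}, such that $X=\bigcup_iX_i$ and $gX_i=X_{gi}$. Two nodes are \emph{adjacent} if one holds some $x$ and the other holds $x^\perp$. The topology is \emph{connected} if this graph on $N$ is connected. A network is \emph{on} the topology if $\fn(P_i)\subseteq X_i\cup\{i\}$ for all $i$.
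\end{definition}

This is the hypergraph of \cite{Pal03,PY22} together with the pairing of endpoints. An endpoint may have any number of holders.

\subsection{Encodability Criteria}

Following Gorla \cite{Gor10}, the paper \cite{PY22} fixes an equivalence $\asymp$ on the target that is a weak reduction bisimulation and respects reachable barbs. It calls an encoding $\enc\cdot$ \emph{good} if it is compositional and satisfies the following six criteria.
\begin{description}
\item[Name invariance:] $\enc{S\sigma}\asymp\enc S\sigma$ for every substitution $\sigma$.
\item[Completeness:] $S\steps S'$ implies $\enc S\steps\,\asymp\enc{S'}$.
\item[Soundness:] $\enc S\steps T$ implies $S\steps S'$ and $T\steps\,\asymp\enc{S'}$ for some $S'$.
\item[Divergence reflection:] $\enc S$ has an infinite execution only if $S$ has one.
\item[Barb-sensitiveness:] $S$ and $\enc S$ reach the same barbs.
\item[Distributability preservation:] if $S\equiv(\nu X)(S_1\mid\dots\mid S_n)$, then $\enc S\equiv(\nu Y)(T_1\mid\dots\mid T_n)$ for some $Y$ and some $T_i\asymp\enc{S_i}$.
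\end{description}

\section{Preserving Symmetry in Mixed Sessions via Coverings}\label{sec:lower}

We begin with two positive examples. In the $\pi$-calculus no symmetry group is an obstacle.

\begin{example}[Leader Election in the $\pi$-Calculus]\label{ex:pi}
Let $E_i(k)=\ann i$ and, for $1\le w<k$,
\[
E_i(w)=\overline{a_w}+\sum_{w'=1}^{k-w}a_{w'}.E_i(w+w').
\]
The network $(\nu a_1,\dots,a_{k-1})\prod_iE_i(1)$ is strictly symmetric under all permutations of $N$, which act trivially on the channels. The weights $w$ of the remaining nodes always add up to $k$. Any two remaining nodes can communicate, and this removes one of them. So exactly one node reaches weight $k$. \qed
\end{example}

Mixed sessions can break symmetries of order two, and they can do so repeatedly.

\begin{example}[A Knock-Out Tournament in \CMVp]\label{ex:ko}
Let $k=q2^h$ with $q$ odd, and identify $N$ with $\mathbb Z_k$. For $1\le t\le h$ and $c\in\mathbb Z_{q2^t}$ take an endpoint $x_{t,c}$, and let $x_{t,c}^\perp=x_{t,c+q2^{t-1}}$. Define
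\[
D_{i,0}=\ann i,\qquad D_{i,t}=x_{t,\,i\bmod q2^t}\big(\ell!.D_{i,t-1}+\ell?.\nil\big).
\]
The network $(\nu X)\prod_iD_{i,h}$ is strictly symmetric under the rotation $i\mapsto i+1$, $x_{t,c}\mapsto x_{t,c+1}$. By downward induction on $t$, in every maximal execution exactly one node of each residue class modulo $q2^t$ reaches $D_{i,t}$. Hence every outcome has $q$ elements. For $k=2^h$ the network is electoral. \qed
\end{example}

To describe the obstacles to election, we group the nodes into blocks whose members can be made to act alike. We write $\ms{\cdots}$ for multisets and apply $\perp$ to them elementwise.

\begin{definition}[Covering]\label{def:cov}
A \emph{covering of degree $m$} of a $G$-topology consists of a partition of $N$ into \emph{blocks} of size $m$, a node $r_B$ for each block $B$, and for each $i\in B$ a \emph{frame} $g_i\in G$ with $g_ir_B=i$. The multisets
\[
\mu(B,a)=\ms{g_ia: i\in B}\qquad(a\in X_{r_B})
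\]
must satisfy the following condition.
\begin{itemize}
\item[(C1)] If $\mu$ and $\mu'$ are two of them, possibly equal, and $\mu'$ meets $\mu^\perp$, then $\mu'=\mu^\perp$.
\end{itemize}
The covering is \emph{oriented} if in addition
\begin{itemize}
\item[(C2)] none of them satisfies $\mu=\mu^\perp$.
\end{itemize}
\end{definition}

Collapsing each block to a node and each multiset to an endpoint gives a quotient topology. Condition (C2) says that no endpoint of the quotient is its own partner.

The next lemma adapts the lifting argument of Angluin \cite{Ang80} to name passing and shared endpoints. An \emph{$m$-bundle} is a parallel composition $Q\theta_1\mid\dots\mid Q\theta_m$ of \emph{copies} of one \emph{template} $Q$, where the $\theta_j$ substitute names for names. The \emph{track} of $z\in\fn(Q)$ is the multiset $\ms{z\theta_1,\dots,z\theta_m}$.

\begin{lemma}[Lock-Step]\label{lem:lock}
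Let $P=(\nu Y)R$, where $R$ is a parallel composition of $m$-bundles, and let $\mathcal M$ be a set of multisets that contains all their tracks. Assume that
\begin{enumerate}
\item every member of $\mathcal M$ is either contained in $Y$ (\emph{internal}) or disjoint from $Y$ (\emph{external});
\item the internal members satisfy (C1); and
\item the internal members satisfy (C2), or $P$ is separate.
\end{enumerate}
Then some outcome of $P$ is a union of sets $\mu\cap N$ with $\mu\in\mathcal M$ external.
\end{lemma}

\begin{proof}
Call a term \emph{regular} if it is congruent to a term that satisfies the assumptions, possibly with larger $Y$ and $\mathcal M$, but with the same external members.

We may assume that all templates of a regular term are threads. A template $\nil$ is dropped, and a template $Q\mid Q'$ gives two bundles. For a template $(\nu yz)Q$, take $m$ fresh channels $y_jz_j$, add them to $Y$, and extend $\theta_j$ by $y\mapsto y_j$ and $z\mapsto z_j$. The two new tracks are dual to each other, disjoint from each other, and disjoint from all old members of $\mathcal M$. So adding them to $\mathcal M$ respects (C1) and (C2). The barbs of a regular term are now the elements of the external tracks of its subjects. Hence the ids that it announces form a union of the required kind.

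We claim that a regular term that is not stuck reduces in $m$ steps to a regular term. Suppose first that some copy of a conditional can reduce. Its condition is a constant and therefore occurs in the template. So all $m$ copies can reduce to the same branch, which is the new template.

Otherwise a copy in a bundle $(Q,\theta)$ can send with a summand $\ell!v.Q_1$ to a copy in a bundle $(Q',\theta')$ with a summand $\ell?z.Q_2$. Let $y$ and $y'$ be the subjects of $Q$ and $Q'$, with tracks $\mu$ and $\mu'$. Both tracks are internal and $\mu'$ meets $\mu^\perp$, so $\mu'=\mu^\perp$. The two bundles are different, for otherwise $\mu=\mu^\perp$ and $Q$ contains both polarities, against the third assumption. We may therefore renumber the copies of the second bundle so that
\[
y'\theta'_j=(y\theta_j)^\perp\qquad\text{for all }j.
\]
Perform these $m$ communications, which involve $2m$ distinct threads. The continuations of the senders form the bundle $(Q_1,\theta)$. If $v$ is a name, the continuations of the receivers form a bundle with template $Q_2$, where $\theta'_j$ is extended by $z\mapsto v\theta_j$. The track of $z$ is then the track of $v$. If $v$ is a constant, they form the bundle $(Q_2\{v/z\},\theta')$. Bundles of $\kw{un}$ choices persist. All tracks still lie in $\mathcal M$, and a separate term stays separate. This proves the claim.

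Iterating the claim gives a maximal execution that ends in a regular term or visits regular terms infinitely often. By (F1), its outcome is the union of the sets announced by these terms.
\end{proof}

\begin{lemma}[No Electoral System]\label{lem:no}
Let $P=(\nu X)(P_1\mid\dots\mid P_k)$ be $G$-symmetric. In each of the following cases, $P$ has an outcome whose size is divisible by $m$. In particular, $P$ is not electoral if $m>1$.
\begin{enumerate}
\item[(a)] $P$ is on a $G$-topology that has a covering of degree $m$, and the covering is oriented or $P$ is separate.
\item[(b)] $G$ has a subgroup $K$ of order $m$ whose non-trivial elements are derangements, and either no element of $K$ maps an endpoint in $X$ to its partner or $P$ is separate.
\end{enumerate}
The condition on endpoints in (b) always holds if $m$ is odd.
\end{lemma}

\begin{proof}
(a) For $i\in B$ we have $P_i\simeq g_iP_{r_B}$. Replacing the components accordingly, one at a time, does not change the set of outcomes. Afterwards each block is an $m$-bundle with template $P_{r_B}$. Its internal tracks are among the $\mu(B,a)$, and its only possible external track is $B$, the track of $r_B$. By Lemma~\ref{lem:lock}, some outcome is a union of blocks.

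(b) Every $K$-orbit on $N$ has $m$ elements. Pick a node $r$ in each orbit and replace $P_{\gamma r}$ by $\gamma P_r$ for all $\gamma\in K$. The tracks have the form $\ms{\gamma z:\gamma\in K}$. Two multisets of this form are equal or disjoint, and the dual of an internal one is again of this form. This gives (C1). The condition on endpoints gives (C2). By Lemma~\ref{lem:lock}, some outcome is a union of $K$-orbits.

Finally, if $\gamma x=x^\perp$ then $\gamma^2x=x$. If $\gamma$ has odd order, it is a power of $\gamma^2$, so $x^\perp=\gamma x=x$, which is impossible.
\end{proof}

Part (b) puts no restriction on the free names of the components. It shows that Example~\ref{ex:ko} is optimal: under the rotations $\mathbb Z_k$, a network that always announces some leader must sometimes announce at least $q$ leaders, where $q$ is the odd part of $k$.

\section{Electing a Leader in the Absence of Coverings}\label{sec:upper}

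We now prove the converse of Lemma~\ref{lem:no}(a). Fix a connected $G$-topology. We assume $k\ge2$, since for $k=1$ the term $\ann1$ suffices.

Every node has a \emph{level}, and it moves up when it learns that it differs from another node of the same level. The node that reaches level $k$ is the leader. This idea comes from the enumeration algorithm of Mazurkiewicz \cite{Maz97}. Two further difficulties arise here. A node cannot tell which holder of a shared endpoint it is talking to, and it cannot withdraw an offer on one endpoint because of an event on another. We handle the first by \emph{probes}, which match the nodes of one level with the nodes of another. We handle the second by \emph{epochs}, which make outdated probes harmless.

\paragraph{Frames.}
Choose a representative in each $G$-orbit of $N$, and let $r(i)$ be the representative of the orbit of $i$. Below we define for each representative $r$ a term $Q_r$ with $\fn(Q_r)\subseteq X_r\cup\{r\}$. The components of the network are
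\[
P_i=(\nu cc^\perp)\Big(c(\ell!)\;\Big|\prod_{g\in G,\ g\,r(i)=i}c^\perp\big(\ell?.\,gQ_{r(i)}\big)\Big).
\]
Clearly $hP_i\equiv P_{hi}$ for all $h\in G$. In its first step, node $i$ picks a frame $g_i$. From then on, the \emph{port} $a\in X_{r(i)}$ stands for the endpoint $g_ia$.

\paragraph{Data.}
Levels $n$ range over $\{1,\dots,k\}$ and epochs $e$ over $\{0,\dots,k^2\}$. The \emph{probe labels} are $\kw{link}(e,n,a,n',a')$ and $\kw{duel}(e,n,a)$ with $a,a'\in X$. Inside labels, $a$ and $a'$ are only indices and are not renamed by $g$. A \emph{log} $L$ is a set of pairs of a probe label and a polarity.

A \emph{record} is a tuple $\rho=(n,e,r,L)$, and its \emph{rank} is $(e,r,L)$. Ranks are ordered lexicographically, using any linear order on representatives and a linear order on logs that extends inclusion. An \emph{event} is a pair of a record and a port, or a pair of a probe label and a polarity. The set $\mathcal E$ of events is finite. Records and events are also used as labels.

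\paragraph{Offers.}
Each node has a private channel $uu^\perp$. The term $\rep\varepsilon=u(\varepsilon!)$ \emph{reports} the event $\varepsilon$. With $a$ ranging over $X_r$, define
\begin{align*}
\kw{Listen}&=\prod_{a,\rho}a\big(\rho?.\rep{\rho,a}\big),\qquad\qquad
\kw{Publish}(\rho)=\prod_a\ \prod_{j=1}^ka(\rho!),\\
\kw{Probe}(e,n)&=\prod_{a,n',a'}\Big(a\big(\lambda!.\rep{\lambda,!}\big)\mid a\big(\lambda'?.\rep{\lambda',?}\big)\Big)\;\Big|\;\prod_aa\big(\delta!.\rep{\delta,!}+\delta?.\rep{\delta,?}\big),
\end{align*}
where $\lambda=\kw{link}(e,n,a,n',a')$, $\lambda'=\kw{link}(e,n',a',n,a)$, and $\delta=\kw{duel}(e,n,a)$. The choices in the last product are the \emph{duels}. They are the only mixed choices in the protocol.

\paragraph{The controller.}
A state $s=(n,e,L,M)$ consists of a level, an epoch, a log, and a set $M$ of known records. The initial state is $s_0=(1,0,\emptyset,\{\rho_0\})$, where $\rho_0=(1,0,r,\emptyset)$ counts as \emph{created} by the node. The state $\kw{next}(s,\varepsilon)$ is computed as follows.
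\begin{enumerate}
\item If $\varepsilon=(\rho,a)$, add $\rho$ to $M$. If $\varepsilon$ is a probe event of the current epoch $e$, add it to $L$.
\item If $M$ contains a record with an epoch above $e$, set $e$ to the largest epoch in $M$ and set $L=\emptyset$.
\item If $M$ contains a record of level $n$ with rank above $(e,r,L)$, increase both $n$ and $e$ by one and set $L=\emptyset$.
\item \emph{Create} the record $(n,e,r,L)$ and add it to $M$.
\end{enumerate}
The term $\kw{New}(s,\varepsilon)$ is the parallel composition of
\begin{itemize}
\item $\kw{Publish}(\rho)$ for every record $\rho$ that is new in $M$,
\item $\kw{Probe}(e,n)$ for the new values of $e$ and $n$, if the epoch has changed, and
\item $\ann r$, if the level has just become $k$.
\end{itemize}
Finally, let $C_0(s)=\nil$ and
\begin{align*}
C_{j+1}(s)&=u^\perp\sum_{\varepsilon\in\mathcal E}\varepsilon?.\big(\kw{New}(s,\varepsilon)\mid C_j(\kw{next}(s,\varepsilon))\big),\\
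Q_r&=(\nu uu^\perp)\big(\kw{Listen}\mid\kw{Publish}(\rho_0)\mid\kw{Probe}(0,1)\mid C_{|\mathcal E|}(s_0)\big).
\end{align*}
If an update would take $n$ or $e$ out of range, the continuation of that summand is $\nil$.

The functions $\kw{next}$ and $\kw{New}$ are evaluated when the term is written down, so $Q_r$ is a finite term. It has no $\kw{un}$ choices, and hence all executions are finite. A node posts probes at most once per epoch, so it reports each event at most once. Thus the counter $j$ does not run out while a report is pending. The update rules also ensure the following invariant.
\begin{itemize}
\item[(I)] After each update, $e$ is the largest epoch in $M$, and the node's current record has the largest rank among the records of its level in $M$.
\end{itemize}

\begin{lemma}[At Most One Leader]\label{lem:safe}
No update leaves the range of levels or epochs, and at most one node ever reaches level $k$.
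\end{lemma}

\begin{proof}
A node that has not yet picked a frame counts as being in its initial state. Suppose that level $n$ has been reached. Among the records of level $n$ created so far, take one of largest rank, and let $i$ be a node that created it. The rank of $i$ does not decrease while $i$ stays at level $n$, and every known record has been created by some node. So the test in rule~3 has not succeeded for $i$ since then, and $i$ is still at level $n$.

Levels are passed one by one. Hence, once level $n$ has been reached, all the levels $1,\dots,n$ remain occupied. The same argument applies to a first out-of-range update, if we imagine it carried out. As there are only $k$ nodes, no level exceeds $k$ and no two nodes reach level $k$. The largest epoch in the network grows only by rule~3, and then by at most one. That rule applies at most $k(k-1)$ times, so the epochs stay in range.
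\end{proof}

\begin{lemma}[Stuck Terms Are Coverings]\label{lem:stuck}
In every reachable stuck term, the occupied levels are the blocks of an oriented covering. If the duels are omitted from the protocol, they are the blocks of a covering.
\end{lemma}

\begin{proof}
In a stuck term every node has picked its frame and processed all its reports.

\emph{All nodes know the same records.} Let $i$ hold $x$, let $j$ hold $x^\perp$, and let $i$ know $\rho$. Then $i$ has posted $k$ outputs with label $\rho$ on $x$. Each holder of $x^\perp$ has posted one matching input, so there are at most $k$ such inputs. If the input of $j$ were still pending, then so would be one of the outputs of $i$, and the term would not be stuck. Hence $j$ knows $\rho$. By connectedness, all nodes have the same set $M$.

By (I), all nodes are in the same epoch $e$, and nodes of the same level have the same representative and the same log. Let $B_n$ be the set of nodes of level $n$. For non-empty $B_n$, let $r_{B_n}$ be their common representative, and define $\mu(B_n,a)$ from the chosen frames.

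A change of level increases the epoch. Therefore $\kw{Probe}(e,n)$ has been posted by exactly the nodes in $B_n$, once by each. Moreover, the log of a node lists exactly its completed probes of epoch $e$, with their polarities.

\emph{Condition (C1).} Suppose that $g_ja'=(g_ia)^\perp$ with $i\in B_n$ and $j\in B_{n'}$. Let $\lambda=\kw{link}(e,n,a,n',a')$. The outputs with label $\lambda$ are one for each node of $B_n$, on its port $a$. The inputs with label $\lambda$ are one for each node of $B_{n'}$, on its port $a'$. The output of $i$ and the input of $j$ cannot both be pending, so at least one communication with label $\lambda$ has taken place. Since logs agree within a level, \emph{all} these outputs and inputs have been consumed. The communications give a bijection from $B_n$ to $B_{n'}$ along dual endpoints. Hence $\mu(B_{n'},a')=\mu(B_n,a)^\perp$.

In particular, adjacent nodes lie in blocks of equal size. By connectedness, all blocks have the same size. So we have a covering.

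\emph{Condition (C2).} Suppose that $\mu(B_n,a)=\mu(B_n,a)^\perp$. Then $g_ja=(g_ia)^\perp$ for some $i,j\in B_n$, and $i\neq j$ because no endpoint is its own partner. The duels of $i$ and $j$ with label $\delta=\kw{duel}(e,n,a)$ cannot both be pending. So two nodes of $B_n$ have communicated with label $\delta$. Each of them posted only one such duel, so one log contains $(\delta,!)$ and the other does not. This is a contradiction.
\end{proof}

\begin{theorem}[Election on a Given Topology]\label{thm:topology}
Consider a connected $G$-topology.
\begin{enumerate}
\item \CMVp{} has a $G$-symmetric electoral system on it if and only if all its oriented coverings have degree $1$.
\item \CMV{} has a $G$-symmetric electoral system on it if and only if all its coverings have degree $1$.
\end{enumerate}
The systems can be chosen strictly symmetric, without $\kw{un}$ choices, and without name passing.
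\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:no}(a). For sufficiency, use the protocol, and omit the duels in the case of \CMV. Every maximal execution ends in a stuck term. By Lemma~\ref{lem:stuck} and the hypothesis, the $k$ nodes then have $k$ different levels. So some node has reached level $k$ and announced its id. By Lemma~\ref{lem:safe}, no other node has done so.
\end{proof}

The disconnected case reduces to the connected one. The connected components run independently. So in an electoral system, one of them always elects a leader and the others never announce anything. By symmetry, that component is $G$-invariant. Hence a symmetric electoral system exists if and only if some $G$-invariant component satisfies the condition of the theorem.

\begin{example}[Rings and Complete Graphs]
Let node $i\in\mathbb Z_k$ hold $x_i$ and $x_{i+1}^\perp$, and let $G$ consist of the rotations. The single block $N$ gives an oriented covering of degree $k$. So election on this ring is impossible for every $k\ge2$, including powers of two.

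Now let node $i$ hold $x_{ij}$ for all $j\ne i$, with $x_{ij}^\perp=x_{ji}$, and let $G$ consist of all permutations of $N$. Let $B$ be a block of an oriented covering of degree $m$. By (C1), the $m(m-1)$ endpoints $x_{ij}$ with $i,j\in B$ split into $m-1$ sets of the form $\mu(B,a)$. By (C2), these sets come in dual pairs. So $m$ is an odd divisor of $k$, and election is possible whenever $k$ is a power of two. For every other $k$ it is impossible by Lemma~\ref{lem:no}(b). \qed
\end{example}

\section{Classifying Symmetry Groups via Derangements}\label{sec:groups}

We now fix only the action of $G$ on the nodes. The designer of the network may choose the channels and the action of $G$ on them.

\begin{theorem}[Election for a Given Group]\label{thm:group}
Let a finite group $G$ act on $N$. A $G$-symmetric electoral system exists
\begin{enumerate}
\item in the $\pi$-calculus, always;
\item in \CMVp, if and only if $G$ contains no derangement of odd prime order;
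\item in \CMV, if and only if $G$ contains no derangement of prime order.
\end{enumerate}
In the last two cases the system can be chosen well-typed in the type system of \CMVp.
\end{theorem}

\begin{proof}
The first claim is Example~\ref{ex:pi}. The non-trivial powers of a derangement of prime order are derangements. So necessity in the other two claims follows from Lemma~\ref{lem:no}(b). For sufficiency, we construct a topology whose coverings all come from subgroups.

\emph{The topology.} Let $\Phi=G\times N$, and say that $(g,r)\in\Phi$ lies at the node $gr$. The group acts freely on $\Phi$ by $h(g,r)=(hg,r)$. Let $X$ consist of all pairs $(\varphi,\psi)$ of distinct elements of $\Phi$, with the diagonal action and $(\varphi,\psi)^\perp=(\psi,\varphi)$. The endpoint $(\varphi,\psi)$ is held by the node at which $\varphi$ lies. This is a connected $G$-topology.

Suppose that it has a covering of degree $m>1$. Write $B(j)$ for the block of $j$ and let $\varphi_j=(g_j,r_{B(j)})$, which lies at $j$. Consider the subgroup
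\[
K=\{\gamma\in G:\text{for every }j\text{ there is }j'\in B(j)\text{ with }\gamma\varphi_j=\varphi_{j'}\}.
\]
Here necessarily $j'=\gamma j$. An element of $K$ that fixes a node $j$ therefore fixes $\varphi_j$ and is the identity. So all non-trivial elements of $K$ are derangements.

\emph{$K$ is non-trivial.} Take distinct nodes $i,i'$ in one block, and let $\gamma=g_{i'}g_i^{-1}$. Then $\gamma\varphi_i=\varphi_{i'}$, so $\gamma\ne1$. For $j\ne i$ put
\[
x=(\varphi_i,\varphi_j),\qquad a=g_i^{-1}x,\qquad a'=g_j^{-1}x^\perp.
\]
Then $\mu(B(i),a)$ contains $x$ and $\gamma x$, and $\mu(B(j),a')$ contains $x^\perp$. By (C1), $(\gamma x)^\perp=g_{j'}a'$ for some $j'\in B(j)$. Comparing first components gives $\gamma\varphi_j=g_{j'}g_j^{-1}\varphi_j=\varphi_{j'}$. Hence $\gamma\in K$.

\emph{If the covering is oriented, then $K$ has no element of order two.} Suppose that $\gamma\in K$ has order two. Take a node $i$ and let $i'=\gamma i$. Then $i'\in B(i)$, $i'\neq i$, and $g_{i'}=\gamma g_i$. The endpoint $x=(\varphi_i,\varphi_{i'})$ satisfies $\gamma x=x^\perp$. So $\mu(B(i),g_i^{-1}x)$ contains both $x$ and $x^\perp$. By (C1) it equals its dual, which contradicts (C2).

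Being non-trivial, $K$ contains an element of prime order. This element is a derangement, and its order is odd if the covering is oriented. Sufficiency now follows from Theorem~\ref{thm:topology}.

\emph{Typing.} Every choice of the protocol on an endpoint $x\in X$ is a single output with some label $\lambda$, a single input with some label $\lambda$, or a duel with some label $\delta$. Move it to a new endpoint $(x,\lambda,!)$, $(x,\lambda,?)$, or $(x,\delta)$, respectively. Let $(x,\lambda,!)^\perp=(x^\perp,\lambda,?)$ and $(x,\delta)^\perp=(x^\perp,\delta)$, and let $G$ act on the first component. This changes neither the possible steps nor the symmetry.

For a set $S$ of labels with polarities, let ${\oplus}S$ abbreviate the type $\kw{rec}\,t.\,\kw{un}\,{\oplus}\{\ell{*}\kw{unit}.t\}_{\ell*\in S}$, and define $\&S$ likewise. Assign types as follows.
\begin{itemize}
\item $(x,\lambda,!)$ has type ${\oplus}\{\lambda!\}$, and $(x,\lambda,?)$ has type $\&\{\lambda?\}$.
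\item On each duel channel, an arbitrarily chosen endpoint has type ${\oplus}\{\delta!,\delta?\}$ and the other has type $\&\{\delta!,\delta?\}$.
\item The ids and $c$ have type ${\oplus}\{\ell!\}$, and $c^\perp$ has type $\&\{\ell?\}$.
\item $u$ has type ${\oplus}\{\varepsilon!\}_{\varepsilon\in\mathcal E}$, and $u^\perp$ has type $\&\{\varepsilon?\}_{\varepsilon\in\mathcal E}$.
\end{itemize}
Partners have dual types. All types are unrestricted, so all endpoints may be shared and reused. Every choice has exactly the branches of its type, except that a report selects a single branch of an internal choice, which subtyping permits. So the network is well-typed by the rules of \cite{CMV22,PY22tr}.
\end{proof}

The types chosen for the duel channels also show that Example~\ref{ex:ko} is well-typed.

\begin{corollary}[Powers of Two]\label{cor:cyclic}
Let $G$ be the group $\mathbb Z_k$ of rotations of $N$, or the group of all permutations of $N$. Then \CMVp{} has a $G$-symmetric electoral system if and only if $k$ is a power of two, and \CMV{} has one if and only if $k=1$.
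\end{corollary}

\begin{proof}
A derangement of prime order $p$ has only cycles of length $p$, so $p$ divides $k$. Conversely, both groups contain such a derangement for every prime divisor $p$ of $k$.
\end{proof}

For other groups, the size of the network does not decide the question. The Mathieu group $M_{11}$ acts transitively on $12$ points without a derangement of prime order (see \cite{BH20}), so even \CMV{} can elect a leader under this symmetry. More generally, the transitive permutation groups for which \CMVp{} succeeds although $k$ is not a power of two are precisely the \emph{$2'$-elusive} groups of Burness and Giudici \cite{BG17}.

The action on channels matters as well. If $\mathbb Z_9$ acts on three nodes by rotation, its elements of order three fix every node, and election is possible. So an impossibility result for an automorphism $\sigma$ with a single orbit needs a hypothesis such as $\sigma^k=\mathrm{id}$ on the channels, and not only on the nodes.

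\section{Separating Mixed Sessions from the Pi-Calculus and from Separate Choice}\label{sec:enc}

We first show that the separation theorem of \cite{PY22} needs only two of its seven criteria. In particular, it needs neither compositionality nor the preservation of distributability.

\begin{proposition}[Separation with Fewer Criteria]\label{prop:few}
A barb-sensitive encoding from the $\pi$-calculus into \CMVp{} cannot be name invariant. It also cannot be both complete and sound.
\end{proposition}

\begin{proof}
Let $S=\overline a\mid b.o$ and $\sigma=\{a/b\}$. Then $S\sigma$ reaches the barb $o$, and $S$ does not. Name invariance would imply that $\enc S\sigma$ reaches $o$. By (F2), so would $\enc S$, which contradicts barb-sensitiveness.

Now let $S=\overline o\mid o$, whose only derivatives up to $\equiv$ are $S$ and $\nil$. There is a reduction $\enc S\steps T$ such that $T$ has the barb $o$. Soundness gives $S\steps S'$ and $T\steps T'\asymp\enc{S'}$. By (F1), $T'$ has the barb $o$, so $S'\equiv S$ and $S'\step\nil$. Completeness gives $\enc{S'}\steps U\asymp\enc\nil$. As $\asymp$ is a bisimulation, $T'\steps T''\asymp U$ for some $T''$. By (F1) again, $T''$ has the barb $o$. So $\enc\nil$ reaches $o$, a contradiction.
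\end{proof}

Neither of these two source terms uses a proper choice. They exploit non-injective substitutions and barbs that can disappear, so the proposition says nothing about mixed choice. The next theorem avoids both features. Consider the case $k=2$ of Example~\ref{ex:pi}:
\[
S=(\nu a)(S_1\mid S_2),\qquad S_i=\overline a+a.\ann i.
\]
Let $\sigma$ exchange the two ids and fix all other names.

\begin{theorem}[Separate \CMVp{} from the $\pi$-Calculus via Two Nodes]\label{thm:pi}
No encoding from the $\pi$-calculus into \CMVp{} satisfies all of the following.
\begin{enumerate}
\item $\enc S$ is electoral.
\item $\enc{S_2}\simeq\sigma\enc{S_1}$.
\item $\enc S\equiv(\nu Y)(T_1\mid T_2)$ for some $Y$ and some $T_i\simeq\enc{S_i}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the last two conditions, $\enc S$ has the same outcomes as $(\nu Y)(\enc{S_1}\mid\sigma\enc{S_1})$. This network is symmetric under $\{1,\sigma\}$, and $\sigma$ fixes every endpoint. By Lemma~\ref{lem:no}(b), it has an outcome of even size.
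\end{proof}

The second and third conditions are single instances of name invariance and distributability preservation, with $\simeq$ in place of $\asymp$. The first follows from the behavioural criteria, with barb-sensitiveness required only for ids. Indeed, $\enc S$ terminates by divergence reflection. By soundness and completeness, each of its stuck derivatives is equivalent to the translation of a stuck derivative of $S$, and so announces exactly one id. Compositionality is not used.

In the other direction, mixed sessions cannot be reduced to separate choice in a uniform way.

\begin{theorem}[Separate \CMV{} from \CMVp]\label{thm:cmv}
No function from the well-typed terms of \CMVp{} to \CMV{} translates parallel composition and restriction homomorphically, satisfies $\enc{\sigma P}\simeq\sigma\enc P$ for all permutations $\sigma$ of names, and maps electoral systems to electoral systems.
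\end{theorem}

\begin{proof}
The network $(\nu xy)\big(x(\ell!.\ann1+\ell?)\mid y(\ell!.\ann2+\ell?)\big)$ is the case $k=2$ of Example~\ref{ex:ko}. It is well-typed, electoral, and strictly symmetric under $\sigma=(1\,2)(x\,y)$. Its translation would be a separate electoral system with the same symmetry, contradicting Lemma~\ref{lem:no}(b).
\end{proof}

This is consistent with the encoding of \cite{CMV20,CMV22} that is proved good in \cite{PY22}. That encoding takes a typing judgement as input and translates internal and external choices differently. The typing thus tells the two endpoints of each channel apart, which is exactly the job of our duels. Theorem~\ref{thm:cmv} shows that a homomorphic, name-invariant encoding cannot do without such additional input.

\section{Related Work and Outlook}

\subsection{Related Work}

The closest work is that of Peters and Yoshida \cite{PY22,PY22tr,PY24}. Their impossibility lemma corresponds to Lemma~\ref{lem:no}(b) for a transitive cyclic group of odd order, with symmetry understood up to $\simeq$. They already identified the confinement of a choice to a single endpoint as the reason for the separation. Their later work \cite{PY24b} compares multiparty calculi with mixed choice, some of which are strictly more expressive than mixed sessions.

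The method of restoring symmetry step by step is due to Boug\'e \cite{Bou88} for CSP and to Palamidessi \cite{Pal03} for the $\pi$-calculus. Terms like $\overline a+a$, as in Theorem~\ref{thm:pi}, have been used against separate choice before \cite{Gor10,PN16}. The race by which a node picks its frame is a variant of the non-deterministic choice in \cite{CMV20}.

Coverings were introduced to the study of election by Angluin \cite{Ang80}. Exact characterisations for anonymous graphs are due to Yamashita and Kameda \cite{YK96} and Boldi et al.\ \cite{BSV96}. Chalopin and M\'etivier adapted the algorithm of Mazurkiewicz \cite{Maz97} to asynchronous message passing \cite{CM07} and characterised election for synchronous message passing \cite{CM10}. Theorem~\ref{thm:topology} follows the pattern of these results, and its second part is close to them when every endpoint has a single holder. What is specific to our setting is the identification of oriented coverings as the obstacle for mixed sessions, together with the treatment of shared endpoints, name passing, and a prescribed symmetry group.

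\subsection{Summary and Outlook}

We characterised the topologies and the groups for which \CMVp{} and \CMV{} can elect a leader. Mixed sessions differ from separate choice exactly in their ability to tell the two endpoints of a channel apart. At the level of groups, this removes the prime $2$ from the list of obstacles. The mixed choice of the $\pi$-calculus removes all primes.

Two restrictions of Theorem~\ref{thm:topology} remain, neither of which affects Theorem~\ref{thm:group}. First, a node initially knows no id except its own. Second, the protocol is untyped, since our typing argument adds channels. On a fixed topology with shared endpoints, type safety limits the ways in which a node can select its partners by labels. We do not know whether this reduces the class of topologies on which a leader can be elected.

\begin{thebibliography}{99}\small
\bibitem{Ang80} D.~Angluin. Local and global properties in networks of processors. In \emph{STOC}, pp.~82--93, 1980.
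\bibitem{BSV96} P.~Boldi, S.~Shammah, S.~Vigna, B.~Codenotti, P.~Gemmell, and J.~Simon. Symmetry breaking in anonymous networks: characterizations. In \emph{ISTCS}, 1996.
\bibitem{Bou88} L.~Boug\'e. On the existence of symmetric algorithms to find leaders in networks of communicating sequential processes. \emph{Acta Informatica} 25, 1988.
\bibitem{BG17} T.~C. Burness and M.~Giudici. Permutation groups and derangements of odd prime order. \emph{J. Combin. Theory Ser. A} 151, 2017. arXiv:1602.07617.
\bibitem{BH20} T.~C. Burness and E.~V. Hall. Almost elusive permutation groups. arXiv:2010.02652.
\bibitem{CMV20} F.~Casal, A.~Mordido, and V.~T. Vasconcelos. Mixed sessions: the other side of the tape. In \emph{PLACES}, 2020. arXiv:2004.01324.
\bibitem{CMV22} F.~Casal, A.~Mordido, and V.~T. Vasconcelos. Mixed sessions. \emph{Theoretical Computer Science} 897, 2022.
\bibitem{CM07} J.~Chalopin and Y.~M\'etivier. An efficient message passing election algorithm based on Mazurkiewicz's algorithm. \emph{Fundamenta Informaticae} 80, 2007.
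\bibitem{CM10} J.~Chalopin and Y.~M\'etivier. On the power of synchronization between two adjacent processes. \emph{Distributed Computing} 23, 2010.
\bibitem{Gor10} D.~Gorla. Towards a unified approach to encodability and separation results for process calculi. \emph{Information and Computation} 208, 2010.
\bibitem{Maz97} A.~Mazurkiewicz. Distributed enumeration. \emph{Information Processing Letters} 61, 1997.
\bibitem{Pal03} C.~Palamidessi. Comparing the expressive power of the synchronous and asynchronous $\pi$-calculi. \emph{Mathematical Structures in Computer Science} 13, 2003.
\bibitem{PN16} K.~Peters and U.~Nestmann. Breaking symmetries. \emph{Mathematical Structures in Computer Science} 26, 2016.
\bibitem{PY22} K.~Peters and N.~Yoshida. On the expressiveness of mixed choice sessions. In \emph{EXPRESS/SOS}, 2022. arXiv:2209.06819.
\bibitem{PY22tr} K.~Peters and N.~Yoshida. On the expressiveness of mixed choice sessions (technical report). arXiv:2208.07041.
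\bibitem{PY24} K.~Peters and N.~Yoshida. Mixed choice in session types. \emph{Information and Computation} 298:105164, 2024.
\bibitem{PY24b} K.~Peters and N.~Yoshida. Separation and encodability in mixed choice multiparty sessions. In \emph{LICS}, 2024. arXiv:2405.08104.
\bibitem{YK96} M.~Yamashita and T.~Kameda. Computing on anonymous networks: Part I, characterizing the solvable cases. \emph{IEEE Transactions on Parallel and Distributed Systems} 7, 1996.
\end{thebibliography}

\end{document}
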